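\documentclass[12pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\T}{\mathbf T}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cl}{\operatorname{cl}}
\allowdisplaybreaks

\title[Rigid quotient modules]{Rigid quotient modules over the bidisc and uniqueness of frame vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quotient module of $H^2(\D^n)$ is called rigid if it is similar to no other quotient module. Answering a question of Douglas and Foias, Dan, Guo and Li recently found non-rigid quotient modules for every $n>1$. We determine all rigid quotient modules over the bidisc: $M^\perp$ is rigid if and only if $(z-\lambda)g\in M$ implies $\theta_\lambda(w)g\in M$ for every $\lambda\in\D$, where $\theta_\lambda$ is the common inner factor of the slices $f(\lambda,\cdot)$, $f\in M$. In that case $M$ is even determined by the quasi-similarity class of $M^\perp$. Rigidity follows for all principal submodules of $H^2(\D^2)$ and for all submodules generated by functions in $H^4$. It can fail with two generators in $H^q$, for any $q<4$, and with one generator when $n\geq4$. In every dimension $n>1$, the closure of $M$ in $H^p$ is a similarity invariant of $M^\perp$ for $p=1$, but for no $p\in(1,2]$. As an application, we characterize the commuting pairs whose frame vectors are all similar, and we solve the same problem for the Bergman weights.
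\end{abstract}
\maketitle

\section{Introduction}

A countable family $\{\xi_i\}$ in a separable Hilbert space $\K$ is a \emph{frame} if $\sum_i|\langle\eta,\xi_i\rangle|^2$ is bounded above and below by positive multiples of $\|\eta\|^2$, $\eta\in\K$. Dynamical sampling \cite{ACMT17} leads to frames that are orbits of a commuting tuple $\T=(T_1,\dots,T_n)$ of bounded operators. One calls $\xi$ a \emph{frame vector} for $\T$ if $\{\T^\alpha\xi\}_{\alpha\in\Zp^n}$ is a frame. Two frame vectors are \emph{similar} if an invertible operator commuting with $\T$ carries one to the other.

Christensen, Hasannasab and Philipp \cite{CHP20} proved that a single operator has at most one frame vector up to similarity. Bailey, Han, Kornelson, Larson and Liu \cite{BHKLL26} took up this uniqueness question for representations of semigroups. Dan, Guo and Li \cite{DGL26} showed that uniqueness can fail for every $n>1$, by settling a problem of Douglas and Foias on Hilbert modules. In this paper we find exactly when it fails for $n=2$.

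We need some terminology. A commuting tuple makes $\K$ a module over $\C[z_1,\dots,z_n]$, and a \emph{module map} is a bounded operator intertwining two such actions. Two modules are \emph{similar} if there is an invertible module map between them. They are \emph{quasi-similar} if there are injective module maps with dense range in both directions. A \emph{submodule} of $H^2(\D^n)$ is a closed subspace $M$ invariant under the coordinate multipliers $M_{z_j}$; it is then invariant under $H^\infty(\D^n)$. We write $[f_1,\dots,f_k]$ for the submodule generated by $f_1,\dots,f_k$, and call it \emph{principal} if $k=1$. The \emph{quotient module} $M^\perp\cong H^2(\D^n)/M$ carries the operators $S_\varphi=P_{M^\perp}M_\varphi|_{M^\perp}$. We say that $M^\perp$ is \emph{rigid} if $M$ is the only submodule $N$ for which $N^\perp$ is similar to $M^\perp$. The same terms will be used in the Bergman space $L^2_a(\D)$.

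Douglas and Foias \cite{DF93} proved that unitarily equivalent quotient modules of $H^2(\D^n)$ coincide, and their problem asks whether every quotient module is rigid. Douglas and Yang \cite{DY98} studied rigidity for submodules with bounded generators; see also \cite[Proposition 2.3]{DGL26}. The counterexample in \cite[Theorem 2.10]{DGL26} comes from a joint eigenvalue of $M^\perp$ outside the zero set of $M$, which is supplied by a Bergman submodule of index at least two. This gives a sufficient condition for non-rigidity, and leaves open which quotient modules are rigid.

Our main result, Theorem~\ref{thm:main}, answers this question for the bidisc, with no assumption on the submodule. Let $M$ be a submodule of $H^2(\D^2)$ and let $\lambda\in\D$. By Beurling's theorem, the closure of $\{f(\lambda,\cdot):f\in M\}$ equals $\theta_\lambda H^2(\D)$, where $\theta_\lambda$ is inner or zero. We prove that $M^\perp$ is rigid if and only if the \emph{division property}
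\begin{equation}\label{eq:D}
g\in H^2(\D^2),\quad (z-\lambda)g\in M
\quad\Longrightarrow\quad \theta_\lambda(w)g\in M
\end{equation}
holds for all $\lambda\in\D$. When it holds, no other quotient module is even quasi-similar to $M^\perp$. When it fails, continuum many are similar to $M^\perp$. The proof applies the commutant lifting theorem in each variable separately and compares the two liftings.

In particular, $M^\perp$ is rigid whenever $M\subseteq H^2(\D^2)$ is principal or is generated by functions in $H^4$ (Corollary~\ref{cor:classes}). A nonzero Bergman submodule has a rigid quotient exactly when its index is one (Corollary~\ref{cor:Bergman}). In all dimensions, the similarity class of $M^\perp$ determines the closure of $M$ in $H^1$ (Proposition~\ref{prop:H1}). Theorem~\ref{thm:two} shows that the number of generators and the exponents $4$ and $1$ in these statements are optimal. Theorem~\ref{thm:one} shows that for $n\geq4$ the Douglas--Foias problem has a negative answer even within the class of principal submodules. Thus we know, for every pair $(n,k)$ except $(3,1)$, whether all submodules of $H^2(\D^n)$ with $k$ generators have rigid quotients. We do not settle that case, and we do not have a necessary and sufficient condition for rigidity when $n\geq3$.

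A weaker division property, in which $\lambda=0$ and $\theta_0$ is replaced by an unspecified nonzero multiplier, appears in recent work of Luo, Yang and Zu \cite{LYZ26}. They use it to characterize the finitely generated Hilbert--Schmidt submodules of $H^2(\D^2)$. They also show that principal submodules, zero-based submodules and submodules with finitely many generators in $H^4$ are Hilbert--Schmidt, while submodules with two generators need not be. The same classes occur here in connection with similarity. Our proofs do not use their results.

Section~2 contains the rigidity theorems, and Section~3 the counterexamples. In Section~4 we return to frame vectors.

\section{Rigidity of quotient modules and the division property}

We write $m$ for normalized Haar measure on a torus of any dimension. Until Corollary~\ref{cor:Bergman}, we put $H=H^2(\D^2)$, with variables $z,w$, and fix a submodule $M$ with $P=P_{M^\perp}$. For $u\in H$ and $\lambda\in\D$, let $u_\lambda=u(\lambda,\cdot)$, regarded as an element of $H$ depending only on $w$. The map $u\mapsto u_\lambda$ has kernel $(z-\lambda)H$ and norm $(1-|\lambda|^2)^{-1/2}$.

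Call $f\in H$ \emph{tame} if the function
$$
\rho_f(w)=\int_\TT|f(z,w)|^2\,dm(z)
$$
is essentially bounded on $\TT$. A standard use of outer functions produces many tame elements.

\begin{lemma}\label{lem:tame}
Let $f\in H$.
\begin{itemize}
\item[(i)] If $f$ is tame, then $\varphi\mapsto\varphi(w)f$ is bounded from $H^2(\D)$ into $[f]$, and $\lambda\mapsto f_\lambda$ is a holomorphic $H^\infty(\D)$-valued function on $\D$.
\item[(ii)] If $o\in H^\infty(\D)$ is outer, then $[o(w)f]=[f]$. One can choose $o$ so that $o(w)f$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\varphi(w)f\|^2=\int|\varphi|^2\rho_f\,dm$, and each Taylor coefficient of $f$ with respect to $z$ is bounded on $\TT$ by $\rho_f^{1/2}$. This gives (i). The set of $\varphi\in H^\infty(\D)$ with $\varphi(w)f\in[o(w)f]$ is a weak-star closed ideal containing an outer function, so it contains $1$. Finally, $o(w)f$ is tame if $|o|=(1+\rho_f)^{-1/2}$ on $\TT$.
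\end{proof}

Let $\F=M\ominus zM$. By the Wold decomposition, each $g\in M$ is an orthogonal sum $\sum_{j\geq0}z^jx_j$ with $x_j\in\F$. Put
$$
E_\lambda g=\sum_{j\geq0}\lambda^jx_j,\qquad\lambda\in\D.
$$
Sending $g$ to the function $\lambda\mapsto E_\lambda g$ identifies $M$ unitarily with $H^2(\D,\F)$, and turns multiplication by $z$ into multiplication by $\lambda$. The operators $E_\lambda:M\to\F$ depend holomorphically on $\lambda$, and
\begin{equation}\label{eq:E}
\ker E_\lambda=(z-\lambda)M,\qquad
(E_\lambda g)_\lambda=g_\lambda,\qquad
\|E_\lambda\|\leq(1-|\lambda|^2)^{-1/2}.
\end{equation}
For $f,g\in M$ with $f$ tame, define
$$
\Delta_{f,g}(\lambda)=E_\lambda(g_\lambda f-f_\lambda g),\qquad\lambda\in\D.
$$
By Lemma~\ref{lem:tame}, this is a holomorphic $\F$-valued function. For fixed $f$ and $\lambda$, it is linear and continuous in $g$. The next proposition is the main step of the paper.

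\begin{proposition}\label{prop:key}
Let $f\in M$ be tame, and suppose that $\Delta_{f,g}\equiv0$ for every $g\in M$. Then $Xf=0$ for every module map $X:H\to M^\perp$.
\end{proposition}

\begin{proof}
We may assume that $\|X\|\leq1$. The operator $M_z$ is an isometric lifting of $S_z$, and $XM_z=S_zX$. By the commutant lifting theorem \cite[Chapter II]{SFBK10}, there is a contraction $A$ on $H$ that commutes with $M_z$ and satisfies $PA=X$. In the same way there is a contraction $B$ on $H$ that commutes with $M_w$ and satisfies $PB=X$. The difference $C=A-B$ maps $H$ into $M$. Since $A$ leaves $(z-\lambda)H$ invariant, $(Au)_\lambda$ depends only on $u_\lambda$. Since $B$ commutes with multiplication by the bounded function $f_\lambda(w)$,
\begin{equation}\label{eq:AC}
A(f_\lambda u)-f_\lambda Au=C(f_\lambda u)-f_\lambda Cu\in M,\qquad u\in H.
\end{equation}
We can therefore define a holomorphic $\F$-valued function by
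$$
U(\lambda)=E_\lambda\bigl[(A1)_\lambda f+A(f_\lambda)-f_\lambda A1\bigr],\qquad\lambda\in\D.
$$
By \eqref{eq:E},
\begin{equation}\label{eq:slice}
(U(\lambda))_\lambda=(A1)_\lambda f_\lambda+(A(f_\lambda))_\lambda-f_\lambda(A1)_\lambda=(Af)_\lambda .
\end{equation}

We show that $U\in H^2(\D,\F)$. Fix $\lambda$ and let
$$
\kappa(z)=\frac{1-|\lambda|^2}{1-\overline\lambda z},
\qquad\text{so that}\quad\kappa(\lambda)=1,\quad\|\kappa\|^2=1-|\lambda|^2.
$$
Multiplying an element of $M$ by $\kappa$ does not change its image under $E_\lambda$, and $A$ commutes with multiplication by $\kappa$. Hence \eqref{eq:AC}, with $u=\kappa$, gives
$$
E_\lambda\bigl[A(f_\lambda)-f_\lambda A1\bigr]
=E_\lambda\bigl[C(f_\lambda\kappa)-f_\lambda C\kappa\bigr].
$$
Moreover, $(A1)_\lambda=(A\kappa)_\lambda=\psi+(C\kappa)_\lambda$, where $\psi=(B\kappa)_\lambda$. Consequently,
\begin{equation}\label{eq:U}
U(\lambda)=E_\lambda(\psi f)+E_\lambda C(f_\lambda\kappa)+\Delta_{f,C\kappa}(\lambda).
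\end{equation}
The last term vanishes by hypothesis. By \eqref{eq:E}, the middle term has norm at most $2\|f_\lambda\|$. For every polynomial $\varphi(w)$,
$$
\|\psi\varphi\|=\|(B(\kappa\varphi))_\lambda\|
\leq(1-|\lambda|^2)^{-1/2}\|\kappa\|\,\|\varphi\|=\|\varphi\|,
$$
and so $\|\psi\|_\infty\leq1$. The difference $f-\kappa E_\lambda f$ lies in the submodule $(z-\lambda)M$, and $\|\kappa E_\lambda f\|=\|\kappa\|\,\|E_\lambda f\|$. Therefore
$$
\|E_\lambda(\psi f)\|=\|E_\lambda(\psi\kappa E_\lambda f)\|\leq\|E_\lambda f\|.
$$
It follows from \eqref{eq:U} that $\|U(\lambda)\|\leq\|E_\lambda f\|+2\|f_\lambda\|$. The quadratic mean of the right side over any circle $|\lambda|=r<1$ is at most $3\|f\|$. Thus $U\in H^2(\D,\F)$.

There is now an element $g\in M$ with $U(\lambda)=E_\lambda g$ for all $\lambda$. By \eqref{eq:E} and \eqref{eq:slice}, $g_\lambda=(Af)_\lambda$ for all $\lambda$. Hence $Af=g\in M$, and $Xf=PAf=0$.
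\end{proof}

\begin{theorem}\label{thm:main}
For a submodule $M$ of $H^2(\D^2)$, the following are equivalent.
\begin{itemize}
\item[(i)] The quotient module $M^\perp$ is rigid.
\item[(ii)] If $N$ is a submodule and $N^\perp$ is quasi-similar to $M^\perp$, then $N=M$.
\item[(iii)] Every module map $H^2(\D^2)\to M^\perp$ vanishes on $M$.
\item[(iv)] The division property \eqref{eq:D} holds for every $\lambda\in\D$.
\item[(v)] The set of $\lambda$ for which \eqref{eq:D} holds has an accumulation point in $\D$.
\end{itemize}
If these conditions fail, then continuum many quotient modules are similar to $M^\perp$.
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v) are trivial.

For (i)$\Rightarrow$(iii) and the last assertion we perturb $P$, as is done with a rank-one map in \cite[Theorem 2.6]{DGL26}. Let $X:H\to M^\perp$ be a module map with $X|_M\neq0$. If $|t|\,\|X\|<1$, the module map $P+tX$ restricts to an invertible operator on $M^\perp$. Its kernel $N_t$ is thus a submodule such that $N_t+M^\perp=H$ and $N_t^\perp$ is similar to $M^\perp$. Suppose that $N_s=N_t$ with $s\neq t$. Then both $P$ and $X$ vanish on $N_t$. From $N_t\subseteq M$ and $N_t+M^\perp=H$ we get $N_t=M$, which contradicts $X|_M\neq0$. So the submodules $N_t$ are distinct.

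(iii)$\Rightarrow$(iv). Suppose that $(z-\lambda)g\in M$. Choose a bounded outer function $o(w)$ such that $og$ is tame, and put
$$
Xu=P(u_\lambda\,og),\qquad u\in H.
$$
This operator is bounded, and $XM_w=S_wX$. Since $(z-\lambda)og$ is a tame element of $M$, we also have $S_zX=\lambda X=XM_z$. By (iii), $u_\lambda og\in M$ for all $u\in M$. As $\theta_\lambda$ is a limit of such slices $u_\lambda$, we obtain $\theta_\lambda og\in M$. Lemma~\ref{lem:tame} gives $\theta_\lambda g\in M$.

(v)$\Rightarrow$(iii). Let $f,g\in M$ with $f$ tame, and suppose that \eqref{eq:D} holds at $\lambda$. We claim that $\Delta_{f,g}(\lambda)=0$. This is clear if $\theta_\lambda=0$. Otherwise write $f_\lambda=\theta_\lambda a$ and $g_\lambda=\theta_\lambda b$, with $a\in H^\infty(\D)$ and $b\in H^2(\D)$. The function $bf-ag$ belongs to $M$ and vanishes for $z=\lambda$, so it equals $(z-\lambda)h$ for some $h\in H$. By \eqref{eq:D},
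$$
g_\lambda f-f_\lambda g=(z-\lambda)\theta_\lambda h\in(z-\lambda)M,
$$
which proves the claim. By (v) and the identity theorem, $\Delta_{f,g}\equiv0$. Proposition~\ref{prop:key} shows that the kernel of any module map $H\to M^\perp$ contains all tame elements of $M$. These generate $M$ by Lemma~\ref{lem:tame}.

It remains to derive (ii) from the equivalent conditions (iii) and (iv). The closure of $M+(z-\lambda)H$ is $\{u\in H:u_\lambda\in\theta_\lambda H^2(\D)\}$. Hence
\begin{equation}\label{eq:ideal}
\theta_\lambda H^\infty(\D)=\bigl\{\varphi\in H^\infty(\D):
\Ran\varphi(S_w)\subseteq\overline{\Ran(S_z-\lambda)}\bigr\},
\end{equation}
where $\varphi(S_w)=S_{\varphi(w)}$. Also, \eqref{eq:D} says that
\begin{equation}\label{eq:intrinsic}
\theta_\lambda(S_w)\ker(S_z-\lambda)=\{0\}.
\end{equation}
Module maps between quotient modules intertwine the operators $\varphi(S_w)$, as one sees by passing to the strong limit of Fej\'er means. Let $N^\perp$ be quasi-similar to $M^\perp$. The two maps with dense range show that the ideal \eqref{eq:ideal} is the same for $N$ as for $M$. If $Y:N^\perp\to M^\perp$ is an injective module map, then $Y$ transfers \eqref{eq:intrinsic} from $M^\perp$ to $N^\perp$. Thus $N$ satisfies (iv), and hence (iii). Applying (iii) for $M$ to the map $YP_{N^\perp}$, whose kernel is $N$, gives $M\subseteq N$. By symmetry, $N\subseteq M$.
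\end{proof}

\begin{corollary}\label{cor:classes}
Let $M$ be a submodule of $H^2(\D^2)$. Then $M^\perp$ is rigid in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is principal;
\item[(ii)] $M$ is generated by a subset of $H^4(\D^2)$;
\item[(iii)] $S_z-\lambda$ or $S_w-\lambda$ is injective for at least one $\lambda\in\D$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:key} and Theorem~\ref{thm:main}, it is enough to show that $\Delta_{f,g}\equiv0$ for $f$ in a set of tame generators of $M$ and $g$ in a dense subset of $M$.

(i) By Lemma~\ref{lem:tame}, $M=[f]$ with $f$ tame. If $g=uf$ for a polynomial $u$, then $g_\lambda f-f_\lambda g=f_\lambda(u_\lambda-u)f\in(z-\lambda)M$.

(ii) The space $M\cap H^4$ is dense in $M$, and its tame elements generate $M$. For $f,g\in M\cap H^4$,
$$
g_\lambda f-f_\lambda g=(z-\lambda)\left[\frac{f-f_\lambda}{z-\lambda}\,g-\frac{g-g_\lambda}{z-\lambda}\,f\right].
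$$
Both difference quotients lie in $H^4$. Approximating them in $H^4$ by polynomials shows that the expression in brackets belongs to $M$.

(iii) Rigidity is unaffected by interchanging the variables, so let $S_z-\lambda$ be injective. Suppose that some $\Delta_{f,g}$ is not identically zero, and write $\Delta_{f,g}(\mu)=(\mu-\lambda)^kV(\mu)$ with $V$ holomorphic and $x=V(\lambda)\neq0$. By \eqref{eq:E}, $(\Delta_{f,g}(\mu))_\mu=0$ for all $\mu$. By continuity $x_\lambda=0$, so $x=(z-\lambda)h$ with $h\in H$. Then $(S_z-\lambda)Ph=0$, whence $h\in M$. Since $x\in\F$, this gives $x=E_\lambda x=0$, a contradiction.
\end{proof}

The diagonal restriction $(\Phi u)(z)=u(z,z)$ is a coisometry of $H^2(\D^2)$ onto $L^2_a(\D)$. It yields a converse to the Bergman space example of \cite{DGL26}.

\begin{corollary}\label{cor:Bergman}
Let $L$ be a submodule of $L^2_a(\D)$, and let $S$ be the compression of $M_z$ to $L^\perp$. The following are equivalent:
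\begin{itemize}
\item[(i)] $L^\perp$ is rigid;
\item[(ii)] $\dim(L\ominus zL)\leq1$;
\item[(iii)] some point of $\D$ is not an eigenvalue of $S$.
\end{itemize}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from \cite[Theorem 2.6 and Lemma 2.7]{DGL26}. Assume (ii). Condition (iii) is clear if $L=\{0\}$. Otherwise choose $\lambda\in\D$ that is not a common zero of $L$. The codimension of $(z-\lambda)L$ in $L$ does not depend on $\lambda\in\D$ (see \cite{Ric87}), so $(z-\lambda)L=\{u\in L:u(\lambda)=0\}$. Hence $S-\lambda$ is injective.

Assume (iii). The quotient module $\Phi^{-1}(L)^\perp=\Phi^*L^\perp$ is unitarily equivalent to $L^\perp$ with the pair $(S,S)$, and so it is rigid by Corollary~\ref{cor:classes}(iii). If $L_1^\perp$ is similar to $L^\perp$, it follows that $\Phi^{-1}(L_1)=\Phi^{-1}(L)$, and thus $L_1=L$.
\end{proof}

A weaker form of rigidity holds for all submodules in all dimensions. For $1\leq p\leq2$, let $\cl_pM$ denote the closure of $M$ in $H^p(\D^n)$.

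\begin{proposition}\label{prop:H1}
Let $M$ and $N$ be submodules of $H^2(\D^n)$ with similar quotient modules. Then $\cl_1M=\cl_1N$. If $M=H^2(\D^n)\cap\cl_1M$, then $N=M$.
\end{proposition}

\begin{proof}
There is a surjective module map $X:H^2(\D^n)\to M^\perp$ with kernel $N$. For polynomials $u,v$, both $u\cdot Xv$ and $v\cdot Xu$ are congruent to $X(uv)$ modulo $M$. Multiplication is continuous from $H^2\times H^2$ to $H^1$, so
\begin{equation}\label{eq:sym}
u\cdot Xv-v\cdot Xu\in\cl_1M,\qquad u,v\in H^2(\D^n).
\end{equation}
Take $u\in N$, and choose $v$ with $Xv=P_{M^\perp}1$. Then $uP_{M^\perp}1\in\cl_1M$. Approximating $u$ by polynomials gives $uP_M1\in\cl_1M$ as well. Hence $N\subseteq\cl_1M$, and by symmetry the two closures agree. If $M=H^2\cap\cl_1M$, we get $N\subseteq M$. In that case \eqref{eq:sym}, with $u\in M$ and $v=1$, gives $Xu\in M\cap M^\perp$. Thus $M\subseteq N$.
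\end{proof}

For example, $M^\perp$ is rigid if $M=\theta H^2(\D^n)$ with $\theta$ inner, or if $M$ consists of all functions vanishing on a given subset of $\D^n$.

\section{Counterexamples with one and two generators}

We now show that the results of Section~2 are sharp. In both constructions the similarity comes from the following observation.

\begin{lemma}\label{lem:J}
Let $J$ be an invertible operator on $H^2(\D^n)$, and let $M=[f_1,\dots,f_k]$ and $N=[Jf_1,\dots,Jf_k]$. Suppose that the commutators of $J$ and of $J^{-1}$ with each $M_{z_j}$ have range in $M\cap N$. Then $M^\perp$ and $N^\perp$ are similar.
\end{lemma}

\begin{proof}
The operator $P_{N^\perp}J$ is a module map that vanishes on the generators of $M$. Hence $JM\subseteq N$. Likewise $J^{-1}N\subseteq M$, and so $J$ induces an invertible module map from $H^2/M$ onto $H^2/N$.
\end{proof}

The first construction uses two facts about the Bergman spaces $L^p_a(\D)$, $1\leq p<\infty$. By a theorem of Horowitz and Oberlin \cite{HO75}, $\Phi$ maps $H^p(\D^2)$ boundedly onto $L^p_a(\D)$. Next, let $a>1$, and let $\Lambda$ be the image of $\{a^j(k+i):j,k\in\mathbb Z\}$ under a conformal map of the upper half-plane onto $\D$. This sequence is separated and has uniform density $2\pi/\log a$. By Seip's density theorems \cite{Sei93}, in the form given in \cite[Chapters 6 and 7]{DS04}, it is interpolating for $L^p_a$ if the density is less than $1/p$. It is sampling if the density exceeds $1/p$, that is,
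$$
\|v\|_{L^p_a}^p\asymp\sum_{\lambda\in\Lambda}(1-|\lambda|^2)^2|v(\lambda)|^p,\qquad v\in L^p_a(\D).
$$
The idea of splitting a sampling sequence into two interpolating ones is due to Hedenmalm \cite{Hed93}; see also \cite{HRS96}. The passage to the bidisc through $\Phi$ follows \cite{DGL26}.

\begin{theorem}\label{thm:two}
Let $n\geq2$ and $1<p\leq2\leq q<2p$. There are submodules $M$ and $N$ of $H^2(\D^n)$, each generated by two functions in $H^q(\D^n)$, such that $M^\perp$ and $N^\perp$ are similar and $\cl_pM\neq\cl_pN$.
\end{theorem}

\begin{proof}
Let $n=2$. Choose $a$ with $1/p<2\pi/\log a<2/q$, and choose the conformal map so that $0\notin\Lambda$. Split $\Lambda$ into $\Lambda_1$ and $\Lambda_2$ according to the parity of $j$. Each part is a sequence of the same kind, with $a^2$ in place of $a$, so it is interpolating for $L^q_a$. In particular, some nonzero $b_i\in L^q_a$ vanishes on $\Lambda_i$. After dividing by a power of $z$ and by a constant, we have $b_i(0)=1$.

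Let $L_i$ consist of the functions in $L^p_a$ that vanish on $\Lambda_i$. Since $\Lambda$ is sampling for $L^p_a$, we have $\|v_1+v_2\|\asymp\|v_1\|+\|v_2\|$ for $v_i\in L_i$. Thus the sum $L_1+L_2$ is direct, and
$$
L=\{v_1+v_2:v_i\in L_i,\ v_2(0)=0\}
$$
is a closed $M_z$-invariant subspace of $L^p_a$. Choose $f',g'\in H^q(\D^2)$ with $\Phi f'=(b_1-1)/z$ and $\Phi g'=(b_2-b_1)/z$. Put
$$
f=1+zf',\qquad g=z\,o(w)g',
$$
where $o$ is a bounded outer function that makes $g$ tame, and let
\begin{equation}\label{eq:two}
M=[f,zg],\qquad N=[f+g,zg].
\end{equation}
Then $\Phi f=b_1$ and $\Phi(zg)=zo(b_2-b_1)$ lie in $L$, so $\Phi(\cl_pM)\subseteq L$. On the other hand, $\Phi g=o(b_2-b_1)\notin L$, because $o(0)\neq0$. Hence $f+g\notin\cl_pM$.

Define $Ju=u+u(0,w)g$. This operator is bounded because $g$ is tame. Since $g(0,w)=0$, its inverse is $u\mapsto u-u(0,w)g$. Both operators commute with $M_w$, and their commutators with $M_z$ have range in $[zg]\subseteq M\cap N$. As $Jf=f+g$ and $J(zg)=zg$, Lemma~\ref{lem:J} applies.

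For $n>2$, the same functions generate $M\otimes H^2(\D^{n-2})$ and $N\otimes H^2(\D^{n-2})$, whose quotient modules are again similar. Setting $z_3=\dots=z_n=0$ is contractive on $H^p$, so the closures remain distinct.
\end{proof}

Taking $p=2$, we see that Corollary~\ref{cor:classes} fails for two generators and for every exponent $q<4$. Taking $q=2$, we see that Proposition~\ref{prop:H1} fails for every exponent $p\in(1,2]$.

We turn to principal submodules in four variables. Write $A(\D^n)$ for the polydisc algebra and $\mu(u)=\int u\,d\mu$. The next lemma provides a function close to $1$ in $H^2$ that nearly vanishes on a measure which nearly represents the origin.

\begin{lemma}\label{lem:block}
For each $0<r\leq1/2$ there is a constant $C(r)\geq1$ with the following property. For every $\varepsilon>0$, there are $\chi\in A(\D^2)$, a probability measure $\beta$ on $\TT^2$, and a complex measure $\sigma$ on the diagonal of $\TT^2$ such that
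\begin{itemize}
\item[(i)] $\|\chi\|_\infty\leq C(r)$, $\|\chi-1\|_2<\varepsilon$ and $\int|\chi|\,d\beta<\varepsilon$;
\item[(ii)] $\|\sigma\|\leq2r$, and $\beta(u)+\sigma(u)=u(0)$ for all polynomials $u$;
\item[(iii)] on polynomials, $\beta$ agrees with a finite linear combination of evaluations at points of $\D^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be a large integer, let $t=r^{1/d}$, and let $\omega$ run over the $d$-th roots of unity. With $\tau(\zeta)=(t-\zeta)/(1-t\zeta)$, define, for $u\in C(\TT^2)$,
\begin{align*}
\beta(u)&=\frac1d\sum_\omega\int_\TT u\bigl(\omega\tau(\zeta),\omega\tau(-\zeta)\bigr)\,dm(\zeta),\\
\sigma(u)&=-\int_\TT u(\zeta,\zeta)\frac{r}{\zeta^d-r}\,dm(\zeta).
\end{align*}
If $u$ is a polynomial and $u(\zeta,\zeta)=\sum c_j\zeta^j$, then
$$
\beta(u)=\frac1d\sum_\omega u(\omega t,\omega t)=\sum_{k\geq0}c_{kd}r^k,
\qquad\sigma(u)=-\sum_{k\geq1}c_{kd}r^k.
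$$
Since $\|\sigma\|\leq r/(1-r)$, this proves (ii) and (iii).

Put $R_\omega(x)=(1-\overline\omega x)/(1-t)$ and
$$
\phi_\omega(x,y)=\frac{4}{\bigl(1+R_\omega(x)^{1/2}R_\omega(y)^{1/2}\bigr)^2},
\qquad\chi=\prod_\omega(1-\phi_\omega).
$$
On the closed bidisc, the product of the two principal square roots has nonnegative real part. Hence $\phi_\omega\in A(\D^2)$ and
\begin{equation}\label{eq:phi}
|\phi_\omega(x,y)|\leq\frac4{1+|R_\omega(x)R_\omega(y)|}
\leq\frac4{1+|R_\omega(x)|^2}+\frac4{1+|R_\omega(y)|^2}.
\end{equation}
With $s=\log(1/r)$ we have $|R_\omega(x)|\geq d|x-\omega|/s$. If $x\in\TT$ and the roots are listed as $\omega_0,\omega_1,\dots$ by increasing distance from $x$, then $|x-\omega_j|\geq2j/d$. Thus, on $\TT^2$,
$$
\sum_\omega|\phi_\omega|\leq c:=8\sum_{j\geq0}\frac1{1+4j^2/s^2}.
$$
Set $C(r)=e^c$. On $\TT^2$ we obtain
$$
|\chi|\leq C(r),\qquad|\chi-1|\leq C(r)\sum_\omega|\phi_\omega|,\qquad
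|\chi|\leq C(r)|1-\phi_\omega|\ \text{ for each }\omega.
$$
By \eqref{eq:phi}, $|\phi_\omega|\leq4|R_\omega(x)R_\omega(y)|^{-3/4}$, and so $\|\phi_\omega\|_1=O(d^{-3/2})$. Therefore $\|\chi-1\|_1=O(d^{-1/2})$. Since $|\chi|\leq C(r)$, also $\|\chi-1\|_2\to0$ as $d\to\infty$.

Finally, at the point $(x,y)=(\omega\tau(\zeta),\omega\tau(-\zeta))$ we have
$$
R_\omega(x)R_\omega(y)=\frac{1+\zeta}{1-t\zeta}\cdot\frac{1-\zeta}{1+t\zeta}.
$$
For $\zeta\neq\pm1$ this tends to $1$ as $d\to\infty$. The value of $\phi_\omega$ at that point is therefore independent of $\omega$ and tends to $1$. By bounded convergence, $\int|\chi|\,d\beta\to0$. So (i) holds for large $d$.
\end{proof}

We apply the lemma alternately in two pairs of variables. For a weight $W$ on $\TT^4$, let $[u]_W$ be the closure in $L^2(W\,dm)$ of the polynomial multiples of $u$.

\begin{proposition}\label{prop:weight}
There are an integrable lower semicontinuous function $W>1$ on $\TT^4$ and a zero-free function $G\in H^2(\D^4)\cap L^2(W\,dm)$ such that
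$$
G\notin[1]_W,\qquad\text{while}\quad z_jG\in[1]_W\quad\text{and}\quad z_j\in[G]_W\quad(1\leq j\leq4).
$$
\end{proposition}

\begin{proof}
Starting from $B_0=1$, define recursively
$$
\eta_k=2^{-k}e^{-2B_k},\qquad
r_{k+1}=2^{-k-9}e^{-2B_k}\eta_k,\qquad
B_{k+1}=C(r_{k+1})B_k .
$$
The sequences $\eta_k$ and $r_k$ decrease. For $k\geq1$, let $\chi_k,\beta_k,\sigma_k$ be given by Lemma~\ref{lem:block} for $r_k$ and for a number $\varepsilon_k$ to be chosen later; put $\varepsilon_0=0$. As the variables $(x,y)$ we use
$$
(z_1,z_2),\quad(z_3,z_4),\quad(z_1,-z_2),\quad(z_3,-z_4)
$$
for $k\equiv1,2,3,0\pmod4$, respectively. The linear form $\ell_k=x-y$ then vanishes on the support of $\sigma_k$. Put
$$
h_k=\chi_1\cdots\chi_k,\qquad G_k=e^{h_k},\qquad G_0=e.
$$
We have $|h_k|\leq B_k$, and $|h_k|\leq B_k|\chi_j|$ for $1\leq j\leq k$.

\emph{Step 1: a decomposition of evaluation at the origin.}
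Consecutive indices use disjoint pairs of variables. We may thus define measures on $\TT^4$ by $\gamma_1=\mu_1=\beta_1\otimes m$ and
$$
\gamma_k=\sigma_{k-1}\otimes\beta_k-\beta_{k-1}\otimes\sigma_k,\qquad
\mu_k=|\sigma_{k-1}|\otimes\beta_k+\beta_{k-1}\otimes|\sigma_k|
$$
for $k\geq2$, each factor acting in its own variables. Then $|\gamma_k|\leq\mu_k$. Also $\|\mu_k\|\leq4r_{k-1}$ for $k\geq2$, so that $\sum_k\|\mu_k\|\leq2$.

For a polynomial $u$, let $s_k(u)$ be the result of applying $\sigma_k$ to $u$ after the other two variables have been set equal to zero. By Lemma~\ref{lem:block}(ii), $\gamma_1(u)=u(0)-s_1(u)$ and $\gamma_k(u)=s_{k-1}(u)-s_k(u)$ for $k\geq2$. Since $\|\sigma_k\|\to0$,
\begin{equation}\label{eq:telescope}
u(0)=\sum_{k\geq1}\gamma_k(u).
\end{equation}
By Lemma~\ref{lem:block}(iii), each $\gamma_k$ agrees on polynomials with a finite linear combination of evaluations at points of $\D^4$.

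\emph{Step 2: estimates with respect to $\mu_k$.}
We claim that there are numbers $\varepsilon_k^*>0$, depending only on the sequence $(B_j)$, such that if $\varepsilon_j\leq\varepsilon_j^*$ for $1\leq j\leq k$, then
\begin{equation}\label{eq:mu}
\int|G_k-1|^2d\mu_k<\frac{2^{-k}}{10},\qquad
\int|\ell_i|^2\Bigl|\frac{G_k}{G_i}-1\Bigr|^2d\mu_k<2^{-k}\eta_i\quad(1\leq i\leq k).
\end{equation}
Let $K$ denote constants that depend only on $B_k$. Lemma~\ref{lem:block}(i) gives
$$
\int|h_k|\,d\mu_k\leq B_k(\varepsilon_{k-1}+\varepsilon_k).
$$
Since $|G_k-1|^2\leq K|h_k|$, the first integral in \eqref{eq:mu} is at most $K(\varepsilon_{k-1}+\varepsilon_k)$.

The second integral is zero for $i=k$. For $i=k-1$, the integrand vanishes on the support of $|\sigma_{k-1}|\otimes\beta_k$, because $\ell_{k-1}$ does. Everywhere it is at most $K|h_k-h_{k-1}|\leq K|\chi_{k-1}|$. So the integral is at most $K\varepsilon_{k-1}$. For $i\leq k-2$, the integrand is at most
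$$
4|G_i^{-1}-1|^2+K|h_k|\leq16e^{2B_{k-2}}+K|h_k|,
$$
and
$$
16e^{2B_{k-2}}\|\mu_k\|\leq64e^{2B_{k-2}}r_{k-1}=2^{-k-1}\eta_{k-2}\leq2^{-k-1}\eta_i.
$$
Thus \eqref{eq:mu} holds once $\varepsilon_{k-1}$ and $\varepsilon_k$ are small in terms of $k$ and $B_k$. This places two conditions on each $\varepsilon_k$, and proves the claim.

\emph{Step 3: construction of the weight.}
Put $W_0=1$. We choose successively $\varepsilon_k\leq\varepsilon_k^*$ and positive continuous functions $W_k$ with $\int W_k\,dm=\|\mu_k\|$ such that
\begin{gather}
\|G_k-G_{k-1}\|_2<2^{-k}/10,\label{eq:c1}\\
\int|G_k-1|^2W_j\,dm<2^{-j}/10\qquad(1\leq j\leq k),\label{eq:c2}\\
\int|\ell_i|^2|G_k/G_i-1|^2W_j\,dm<2^{-j}\eta_i\qquad(1\leq i\leq k,\ 0\leq j\leq k),\label{eq:c3}\\
|\gamma_k(u)|\leq\int|u|W_k\,dm+2^{-k}\|u\|_2/10\quad\text{for all polynomials }u.\label{eq:c4}
\end{gather}
Suppose that this has been done for all indices less than $k$. As $\varepsilon_k\to0$, the function $G_k$ stays bounded by $e^{B_k}$ and tends to $G_{k-1}$ in $L^2$. For small $\varepsilon_k$ we therefore have \eqref{eq:c1}, and also \eqref{eq:c2} and \eqref{eq:c3} for $j<k$; the case $i=k$ is trivial. Fix such an $\varepsilon_k$, together with $\chi_k,\beta_k,\sigma_k$.

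Let $W_k(\zeta)$ be the Poisson integral of $\mu_k$ at $\rho\zeta$, where $\rho<1$. As $\rho\to1$, the measures $W_k\,dm$ converge weak-star to $\mu_k$. Hence \eqref{eq:mu} gives \eqref{eq:c2} and \eqref{eq:c3} for $j=k$ when $\rho$ is close to $1$. For $u^\rho(z)=u(\rho z)$ we have
$$
|\gamma_k(u^\rho)|\leq\int|u^\rho|\,d\mu_k\leq\int|u|W_k\,dm .
$$
By the last sentence of Step 1, the functional $u\mapsto\gamma_k(u-u^\rho)$ tends to zero in the norm dual to that of $H^2$. So \eqref{eq:c4} also holds for $\rho$ close to $1$.

\emph{Step 4: passage to the limit.}
The function $W=\sum_{j\geq0}W_j$ is lower semicontinuous, $W>1$, and $\int(W-1)\,dm\leq2$. By \eqref{eq:c1}, $G_k$ converges in $H^2$ and almost everywhere to a function $G$ with $\|G-e\|_2\leq1/10$. By Hurwitz's theorem, $G$ has no zeros in $\D^4$. Applying Fatou's lemma to \eqref{eq:c2} and \eqref{eq:c3} and summing over $j$, we get
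$$
\int|G-1|^2(W-1)\,dm\leq\frac1{10},\qquad
\int|\ell_iG/G_i-\ell_i|^2W\,dm\leq2\eta_i .
$$
In particular, $G\in L^2(W\,dm)$. Since $|G_i|\leq e^{B_i}$, we also have
$$
\int|\ell_iG-\ell_iG_i|^2W\,dm\leq2^{1-i}.
$$
Both $G_i$ and $1/G_i$ belong to $A(\D^4)$. Letting $i\to\infty$ in each residue class modulo $4$, we find that $\ell\in[G]_W$ and $\ell G\in[1]_W$ for $\ell=z_1\pm z_2$ and $\ell=z_3\pm z_4$. The same then holds for $\ell=z_j$.

Finally, by \eqref{eq:telescope} and \eqref{eq:c4},
$$
|u(0)|\leq\int|u|(W-1)\,dm+\frac{\|u\|_2}{10}
$$
for polynomials $u$, and hence for all $u\in[1]_W$. For $u=G-1$, the left side is at least $e-1.1>1$, while the right side is at most $(2/10)^{1/2}+(e-0.9)/10<1$. Thus $G\notin[1]_W$.
\end{proof}

\begin{theorem}\label{thm:one}
For every $n\geq4$ there are zero-free functions $f,g\in H^2(\D^n)$ such that $[f]\neq[g]$ and the quotient modules $[f]^\perp$ and $[g]^\perp$ are similar.
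\end{theorem}

\begin{proof}
By tensoring with $H^2(\D^{n-4})$, it suffices to treat $n=4$. Let $W$ and $G$ be as in Proposition~\ref{prop:weight}. A theorem of Rudin \cite[Theorem 2.4.2]{Rud69} states that for every positive, integrable, lower semicontinuous function $v$ on $\TT^n$ there is a positive singular measure $\nu$ such that the Poisson integral of $v\,dm-d\nu$ is the real part of a holomorphic function. Apply it to $v=\frac12\log W$ and exponentiate. We obtain a zero-free holomorphic function $F$ whose radial limits satisfy $|F|^2=W$ almost everywhere. By Jensen's inequality, $|F|^2$ is dominated by the Poisson integral of $W$, so $F\in H^2(\D^4)$. Moreover, $FG\in H^1\cap L^2=H^2$.

Put
$$
f=\frac{F}{F(0)},\qquad g=\frac{FG}{F(0)G(0)}.
$$
Multiplication by $F$ is an isometry from $L^2(W\,dm)$ into $L^2(\TT^4)$ that maps $[1]_W$ onto $[f]$ and $[G]_W$ onto $[g]$. Hence $g\notin[f]$, while $z_jf$ and $z_jg$ belong to $[f]\cap[g]$ for all $j$. Let $Ju=u+u(0)(g-f)$. Then $J^{-1}u=u-u(0)(g-f)$ and $Jf=g$. The commutators of $J^{\pm1}$ with $M_{z_j}$ have range $\C z_j(g-f)$, so Lemma~\ref{lem:J} applies.
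\end{proof}

\section{Similarity of frame vectors}

The link between frames and quotient modules is given by \cite[Theorem 3.3 and Proposition 3.5]{DGL26}. The frame vectors for a commuting $n$-tuple on $\K$ are exactly the vectors $A1$, where $A:H^2(\D^n)\to\K$ is a surjective module map. Two of them are similar exactly when the corresponding maps have the same kernel. Hence the similarity classes of frame vectors are in bijection with the quotient modules of $H^2(\D^n)$ similar to $\K$. The same holds for frames of the form $\{\sqrt{k+1}\,T^k\xi\}_{k\geq0}$, with $L^2_a(\D)$ in place of the Hardy space.

If a pair $(T_1,T_2)$ has a frame vector, it is similar to a pair $(S_z,S_w)$. So $\varphi(T_2)$ is defined for every $\varphi\in H^\infty(\D)$, as the strong limit of Fej\'er means.

\begin{theorem}\label{thm:frames}
Let $(T_1,T_2)$ be a commuting pair that has a frame vector. All its frame vectors are similar if and only if, for every $\lambda\in\D$ and $\varphi\in H^\infty(\D)$,
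$$
\Ran\varphi(T_2)\subseteq\overline{\Ran(T_1-\lambda)}
\quad\Longrightarrow\quad
\ker(T_1-\lambda)\subseteq\ker\varphi(T_2).
$$
If this condition fails, there are continuum many similarity classes of frame vectors, and every point of $\D$ is an eigenvalue of both $T_1$ and $T_2$.
\end{theorem}

\begin{proof}
All the assertions are invariant under similarity, so we may assume that the pair is $(S_z,S_w)$ on a quotient module $M^\perp$. By \eqref{eq:ideal} and \eqref{eq:intrinsic}, the displayed condition is the division property \eqref{eq:D}. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}(iii).
\end{proof}

In the same way, Corollary~\ref{cor:Bergman} gives the answer for the Bergman weights.

\begin{corollary}
Suppose that $\{\sqrt{k+1}\,T^k\xi\}_{k\geq0}$ is a frame for some vector $\xi$. Then all vectors with this property are similar if and only if some point of $\D$ is not an eigenvalue of $T$.
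\end{corollary}

We close with a consequence of the example \eqref{eq:two}. It is conjectured in \cite{BHKLL26} that the weakly closed algebra generated by a frame representation of a commutative semigroup is maximal abelian. Cheshmavar \cite{Che26} singles out the case of $\Zp^n$, $n\geq2$, as open. The conjecture fails for $\Zp^2$. With $f,g,M$ as in \eqref{eq:two}, let $M_0=[zf,zg]$ and $Q=P_{M_0^\perp}$. The pair $(S_z,S_w)$ on $M_0^\perp$ has the frame vector $Q1$. The map $u\mapsto Q(u(0,w)g)$ is a module map vanishing on $M_0$, so its restriction to $M_0^\perp$ commutes with this pair. It sends $Qf\in M\ominus M_0$ to $Qg\notin M\ominus M_0$. Since $M\ominus M_0$ is invariant under $S_z$ and $S_w$, this operator is not in the weakly closed unital algebra that they generate.

\end{document}
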